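\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generic limit shapes in first-passage percolation are not round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the limit shape of i.i.d.\ first-passage percolation on $\Z^d$ depends on the law of the edge weights. We prove that in every dimension $d\ge2$ the laws whose limit shape is a Euclidean ball form a closed, nowhere dense set. This is a generic form of the long-standing prediction that limit shapes are not round. We deduce it from a flexibility theorem: over any open set of laws whose limit shapes are uniformly convex and smooth of a fixed power type, the time constants in arbitrarily many directions can be varied independently. It also follows that, for a Baire-generic law, the limit shape is not a smooth, strictly convex body with algebraic boundary. The main step is to show that the exponentially small rate at which geodesics use very heavy edges depends on their direction.
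\end{abstract}

\section{Introduction}

First-passage percolation, which goes back to Hammersley and Welsh \cite{HW}, is the basic model of a random metric on a lattice; see \cite{ADH} for a survey. Its large balls have a deterministic shape. This paper is about which shapes occur.

Let $d\ge 2$ and give the nearest-neighbor edges $e$ of $\Z^d$ independent weights $\tau_e$ with law $\mu$. The \emph{passage time} $\tau(\pi)$ of a path $\pi$ is the sum of its weights, and $\tau(y,y')$ is the infimum of $\tau(\pi)$ over paths from $y$ to $y'$. Points of $\R^d$ are rounded to the lattice. A minimizing path is a \emph{geodesic}. Let $\mathcal M$ be the set of laws on $[0,\infty)$ with finite mean whose mass at $0$ is below the bond percolation threshold of $\Z^d$.

\begin{theorem}[Cox--Durrett \cite{CD}, Kesten \cite{Kesten}]
For $\mu\in\mathcal M$, the time constant $g_\mu(x)=\lim_n n^{-1}\E\tau(0,nx)$ is a norm on $\R^d$, and almost surely $\tau(0,y)/g_\mu(y)\to1$ as $y\to\infty$.
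\end{theorem}

The unit ball $B_\mu$ of $g_\mu$ is the \emph{limit shape}. It depends continuously on $\mu$ for weak convergence \cite{CK,Kesten,GMPT}. Auffinger and Damron \cite{AD} open their paper by asking which convex sets are limit shapes and how $B_\mu$ is related to $\mu$. They also point out that no non-trivial limit shape has been computed. For stationary ergodic weights every convex body with the lattice symmetries occurs \cite{HM}, so any restriction has to come from independence.

We give generic answers to two concrete forms of these questions. For an open dense set of laws, $B_\mu$ is not a Euclidean ball. For a residual set of laws, it is not any smooth, strictly convex algebraic body.

\subsection{Round and non-round limit shapes}

Early simulations suggested that the planar shape for exponential weights is a disk \cite{Richardson}. Kesten \cite{Kesten} disproved the analogous statement in very high dimension. Building on Dhar \cite{Dhar}, Couronn\'e, Enriquez and Gerin \cite{CEG} treated the dimensions above $35$, and Bertrand and Pertinand \cite{BP} those above $22$. Auffinger and Tang \cite{AT} handled more general laws in high dimension, and record the expectation that the shape is not a ball for any $d\ge2$. These proofs compare an upper bound on the time constant along an axis with a lower bound along the diagonal. They therefore need a substantial anisotropy, whereas in the plane the observed anisotropy can be very slight \cite{AlmD}.

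The other known source of non-round shapes is a large atom at a positive minimum of the weights, which produces flat edges \cite{DL,Marchand}. In the plane these shapes are also not polygons, by Damron and Hochman \cite{DH} for particular laws and by Auffinger and Damron \cite{AD} in general. Continuity extends non-roundness to nearby laws. To our knowledge, it was not previously excluded that in the plane, or in $\Z^3$, every law close to the exponential has a round limit shape.

Regularity of the shape has seen recent progress. The preprint \cite{OpenAI} proves that the planar exponential shape is strictly convex and $C^1$, and \cite{Spece} discusses an unrefereed draft that announces uniform curvature for a wide class of planar laws. These properties do not distinguish the shape from a disk, and we do not use these results.

\section{Main Results}

\subsection{Flexibility of the limit shape}

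We equip $\mathcal M$ with the weighted total variation distance
\[
\|\mu-\nu\|=\int(1+u)\,|\mu-\nu|(du)\ .
\]
It dominates the Wasserstein distance $W_1$. For either distance, $\mathcal M$ is an open subset of a complete metric space.

\begin{definition}
Let $m\ge2$ be an integer. A norm $g$ is \emph{$m$-regular} if, whenever $g(u)=g(v)=1$ and $0<s\le1$,
\[
2-g(u+v)\ge \frac1m\Big(\frac{g(u-v)}2\Big)^m\quad\text{and}\quad g(u+sv)+g(u-sv)-2\le m s^{1+1/m}\ .
\]
It is \emph{regular} if it is $m$-regular for some $m$.
\end{definition}

A regular norm has a strictly convex unit ball and is $C^1$ away from the origin. The $\ell^p$ norms with $1<p<\infty$ are regular. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\mathcal U\subset\mathcal M$ be a non-empty open set. Suppose that there is an $m$ such that $g_\nu$ is $m$-regular for all $\nu\in\mathcal U$. Then for every $k$ there are $x_1,\dots,x_k\in\R^d$, whose $kd$ coordinates are algebraically independent over $\mathbb Q$, such that
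\[
\{(g_\nu(x_1),\dots,g_\nu(x_k))~:~\nu\in\mathcal U\}
\]
has non-empty interior in $\R^k$.
\end{theorem}

We apply this theorem by contradiction, so its consequences require no unproved assumption on limit shapes.

\subsection{The Euclidean ball}

\begin{theorem}\label{thm:ball}
For every $d\ge2$, the set of $\mu\in\mathcal M$ for which $B_\mu$ is not a Euclidean ball is open for weak convergence and dense for $\|\cdot\|$. The same holds with Euclidean balls replaced by the dilates of the unit ball of any fixed regular norm.
\end{theorem}

\begin{proof}
Openness follows from continuity of the time constant. If density failed, then $g_\nu$ would be a multiple of one regular norm for all $\nu$ in a non-empty open set. The ratio $g_\nu(x_1)/g_\nu(x_2)$ would be constant there, contrary to Theorem~\ref{thm:main} with $k=2$.
\end{proof}

\begin{remark}
Convolving a non-round law with a narrow smooth density keeps it non-round. Hence every probability density in $\mathcal M$, for example the exponential one, is an $L^1$ limit of smooth densities with non-round limit shapes. The theorem does not decide whether the shape for the exponential law itself is round in low dimension.
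\end{remark}

\subsection{Explicit formulas}

In the solvable corner growth model the limit shape is bounded by a conic. Such a description is exceptional for first-passage percolation.

\begin{theorem}\label{thm:alg}
Let $d\ge2$. The following subsets of $\mathcal M$ are meagre, both for $\|\cdot\|$ and for $W_1$.
\begin{enumerate}
\item The set of $\mu$ such that $B_\mu$ is strictly convex, has $C^1$ boundary, and some non-zero polynomial vanishes on $\partial B_\mu$.
\item The set of $\mu$ such that $g_\mu\in\{h_\theta:\theta\in\R^p\}$, for any family of regular norms $h_\theta$ with $\theta\mapsto h_\theta(x)$ locally Lipschitz for each $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
A body as in item 1 is semialgebraic, since it is the closure of a union of components of the complement of a real algebraic set. Its moduli of convexity and smoothness are then semialgebraic functions, and the \L ojasiewicz inequality shows that its norm is regular. Let $F_m$ be the set of $\mu$ such that $g_\mu$ is $m$-regular and a non-zero polynomial of degree at most $m$ vanishes on $\partial B_\mu$. This set is weakly closed in $\mathcal M$, so it suffices to show that it has empty interior for $\|\cdot\|$.

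Suppose not. Let $p_1,\dots,p_k$ be the monomials of degree at most $m$, and apply Theorem~\ref{thm:main} to the interior of $F_m$. The polynomial
\[
(r_1,\dots,r_k)\mapsto\det\big(p_i(r_jx_j)\big)_{i,j\le k}
\]
vanishes at $r_j=1/g_\nu(x_j)$ for every $\nu\in F_m$, and hence identically. But it is non-zero at $(1,\dots,1)$ by algebraic independence.

For item 2, use the closed sets on which $g_\mu$ is $m$-regular and equals $h_\theta$ for some $|\theta|\le m$, and take $k=p+1$. A Lipschitz image of a subset of $\R^p$ has empty interior in $\R^{p+1}$.
\end{proof}

\begin{remark}
Limit shapes of atomless laws are expected to be strictly convex and $C^1$, and atomless laws are residual for $W_1$. If that expectation is correct, item 1 says that a generic limit shape is transcendental.
\end{remark}

In Section~\ref{sec:proof} we reduce Theorem~\ref{thm:main} to two estimates on heavy edges. Section~\ref{sec:tools} collects facts about geodesics, and Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two estimates. Three auxiliary lemmas are proved in the appendix.

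\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Strategy of the proof}

We start from a bounded law with an atom at zero and add a very small density of very heavy edges. The effect on $g(x)$ of the edges of a large weight $t$ is governed by how often a geodesic in direction $x$ would agree to pay $t$ for one edge. It does so only if other heavy edges obstruct all the detours.

Heavy edges are rare, so the obstruction has the most economical form. For $d\ge3$ this is a straight pipe with a zero-weight interior. For $d=2$ it is a straight wall with a hole, approached from both sides by unusually fast paths. In both cases the obstruction is aligned with the lattice, whatever $x$ is. It is well placed for a geodesic that runs along an axis. A geodesic in another direction uses it only if a further large deviation takes place nearby. Different directions therefore respond at different exponential rates in $t$, and $k$ well separated values of $t$ move $k$ time constants independently.

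Heavy edges on geodesics were studied by Nakajima \cite{Nakajima} and by Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS}. We take from \cite{DHJLS} the use of critical values and greedy lattice animals. Like them, we plant configurations along a geodesic in the manner of van den Berg and Kesten \cite{vdBK}. Their bounds do not distinguish between directions. The relation between derivatives of the time constant and statistics of geodesics goes back to \cite{HW}; see also \cite{Bates}.

\subsection{The perturbation}

Write $|\cdot|$ for the sup norm and $Q(z,r)=z+[-r,r]^d$. Laws with an atom at $0$ and support in some set $\{0\}\cup[a,b]$, $0<a<b$, are dense in $\mathcal M$. Fix such a law $\mu\in\mathcal U$, and put $\delta=\mu(\{0\})$ and $g=g_\mu$. Rescaling all weights, we assume that $g(\be_1)=1$. By lattice symmetry and regularity, $g$ is non-decreasing in the absolute value of each coordinate, $\nabla g(\be_1)=\be_1$, and
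\begin{equation}\label{eq:norm}
|v|\le g(v)\le |v|_1-c(|v|_1-|v|),\qquad |\nabla g(v)|<1\ \text{ unless $v$ lies on an axis}.
\end{equation}

For a large integer $M$, set
\[
\Lambda=(\log M)^3,\qquad \eta=e^{-\Lambda},\qquad \nu=(1-\eta)\mu+\eta\lambda\ ,
\]
where $\lambda$ is any law on $[M,M^2]$ with $\lambda(\{M^2\})\ge1-1/M$. Then $\nu\in\mathcal U$ for large $M$. To realize $\nu$, take i.i.d.\ \emph{base weights} $\omega_e$ with law $\mu$ and independent \emph{marks}. With probability $\eta$ the mark declares $e$ \emph{heavy} and supplies a weight $\tau_e$ with law $\lambda$. Otherwise $\tau_e=\omega_e$. Thus $\tau_e\ge\omega_e$. We write $\omega(\pi)$ and $\omega(y,y')$ for base passage times.

Constants $c,C>0$ depend only on $d,\mu,m$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $M\to\infty$. They are deterministic, and uniform in $\lambda$ and in $t\in[M,M\log M]$.

Let $x\in Q(\be_1,1/2)$. As a function of a single weight, $\tau(0,nx)$ is a constant plus $\min(\tau_e,D_e)$. Here the \emph{critical value} $D_e\ge0$ is independent of $\tau_e$. It is the best time among paths avoiding $e$, minus the best time when $\tau_e$ is set to $0$. Let $S^-_x(t)$ and $S_x^+(t)$ be the lower and upper limits, as $n\to\infty$, of
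\[
\frac1n\sum_e\P(D_e>t)\ .
\]

For $d=2$ we need the lower-tail rate function
\[
I(v)=\inf_{j\ge1}\Big[-\frac1j\log\P\big(\omega(0,j\be_1)\le jv\big)\Big],\qquad v\ge0\ .
\]
By Harris' inequality and subadditivity, the infimum is a limit and $I$ is convex. It is non-increasing, is at most $\log(1/\delta)$, and vanishes on $[1,\infty)$. Put $\phi(s)=g(s,1)-1$ for $s\ge0$. This function is convex, $0<\phi'<1$ on $(0,\infty)$, and $s-\phi(s)\uparrow1$ because $\nabla g(\be_1)=\be_1$. Hence
\[
\Gamma:=\int_0^\infty I(\phi'(s))\,ds\le I(0)\int_0^\infty(1-\phi'(s))\,ds<\infty\ .
\]
Finally, define
\[
\kappa=1,\quad R=\Lambda+\Gamma\quad(d=2),\qquad\qquad \kappa=2d-2,\quad R=\kappa\Lambda+\log(1/\delta)\quad(d\ge3)\ .
\]

\begin{proposition}\label{prop:lower}
For every $\e>0$ there is a neighborhood of $\be_1$ such that, for each $x$ in it and all large $M$,
\[
S_x^-(t)\ge e^{-(R+\e)t}\quad\text{for all $\lambda$ and all }t\in[M,M\log M]\ .
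\]
\end{proposition}

\begin{proposition}\label{prop:upper}
If $x\in Q(\be_1,1/2)$ has no zero coordinate, there is $c(x)>0$ such that, for all large $M$,
\[
S_x^+(t)\le e^{-(R+c(x))t}\quad\text{for all $\lambda$ and all }t\in[M,M\log M]\ .
\]
\end{proposition}

We will often use Kesten's estimate \cite[Proposition~5.8]{Kesten}: for some $c_0>0$,
\begin{equation}\label{eq:kesten}
\P(\text{some self-avoiding path from $0$ with $r$ edges has base time}<c_0r)\le Ce^{-cr}\ .
\end{equation}
In particular geodesics exist. Let $\gamma$ be a measurably chosen self-avoiding geodesic from $0$ to $nx$. Its number of edges satisfies
\begin{equation}\label{eq:length}
\P(|\gamma|\ge j)\le Ce^{-cj}\quad\text{for }j\ge CM^2n\ .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} from the propositions}

We choose the points in decreasing order of their index, starting with $\e_k=1$. Given $\e_j$, choose $x_j$ in the neighborhood that Proposition~\ref{prop:lower} provides for $\e_j$, keeping all coordinates algebraically independent. Then put $c_j=\min(c(x_j),\e_j)$ and $\e_{j-1}=c_j/(2k)$. Let $t_i=M/\e_i$, so that $c_jt_i\ge2kM$ when $i<j$. For $s\in[0,1/(kM)]^k$ take
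\[
\lambda=\sum_is_i\delta_{t_i}+\Big(1-\sum_is_i\Big)\delta_{M^2},\qquad G_j(s)=g_\nu(x_j)\ .
\]

Russo's formula, understood in integrated form, gives
\[
-\frac{\partial}{\partial s_i}\E\tau(0,nx)=\eta\sum_e\E\big(\min(D_e,M^2)-t_i\big)_+\ .
\]
Indeed, it holds for passage times restricted to a finite box. Since $\P(D_e>0)$ is at most $2/\delta$ times the probability that $e$ lies on the geodesic, \eqref{eq:kesten} allows us to remove the box by dominated convergence. The same bound gives $\sum_e\P(D_e>0)\le CM^2n$.

Each expectation in the sum lies between $\P(D_e>t_i+1)$ and $M^2\P(D_e>t_i)$. Integrate, divide by $n$, and apply Fatou's lemma and the two propositions. With $a_i=\eta e^{-Rt_i}$, we find that the difference quotients of $-G_j$ in the variable $s_i$ are non-negative and
\[
\ge a_je^{-M-R-1}\ \text{ if }i=j,\qquad \le a_iM^2\ \text{ if }i>j,\qquad\le a_iM^2e^{-2kM}\ \text{ if }i<j\ .
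\]
Restrict $s$ to the box $\prod_i[0,r_i]$, where $a_ir_i=ue^{-2iM}$ and $u>0$ is so small that all $r_i\le1/(kM)$. Moving $s_j$ from the middle of its interval to either end changes $G_j$ by at least $\frac12ue^{-(2j+1)M-R-1}$, with opposite signs at the two ends. All the other variables together change $G_j$ by at most $kuM^2e^{-(2j+2)M}$. This is smaller for large $M$, since $R=o(M)$. By the Poincar\'e--Miranda theorem, the image of the box under $(G_1,\dots,G_k)$ contains a neighborhood of the image of its center. \qed

\section{The environment along a geodesic}\label{sec:tools}

\subsection{Three auxiliary lemmas}

\begin{lemma}\label{lem:conc}
We have $0\le g_\nu(v)-g(v)\le C\eta M^2|v|$. If $r$ is large and $v\in\Z^d$ has $|v|\le r$, then
\begin{align*}
\P(|\omega(0,v)-g(v)|\ge u)&\le Ce^{-cu^2/r}&&\text{for }u\ge r^{0.6},\\
\P(|\tau(0,v)-g_\nu(v)|\ge r^{0.8})&\le e^{-cr^{0.3}}&&\text{for }r\ge M^{20}.
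\end{align*}
\end{lemma}

\begin{lemma}\label{lem:animal}
Let $L\ge M$. Suppose that each event $F_z$, $z\in\Z^d$, depends only on the edges of $Q(z,L)$ and has probability at most $q$. Then for all $n\ge1$,
\[
\sum_z\P\big(F_z,\ \gamma\text{ meets }Q(z,L)\big)\le nL^Cq^{1/(2d)}\ .
\]
\end{lemma}

Let $H_z(L)$ be the event that every geodesic from $0$ to $nx$ meets $Q(z,L)$. It implies that $\gamma$ meets $Q(z,L)$, and it is preserved when weights in that box are lowered.

Call two edges adjacent if they are sides of one unit square. The \emph{clusters} of an edge set are its components for this adjacency. For $d=2$ they are the connected components of the dual edges.

\begin{lemma}\label{lem:detour}
Let $O$ be a finite set of edges, and suppose that $y$ and $y'$ are joined by a path avoiding $O$. Let $\pi$ be any path from $y$ to $y'$, and let $j$ be the total size of the clusters of $O$ that contain an edge of $\pi$. Then some path from $y$ to $y'$ avoids $O$ and uses only edges of $\pi$ and at most $Cj$ edges adjacent to these clusters.
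\end{lemma}

\subsection{Tame vertices}

The \emph{frequency} of a property is $\limsup_n n^{-1}\E\#\{z\in\gamma\text{ with that property}\}$. A property is \emph{negligible} if its frequency is $O(e^{-(R+1)t})$. By \eqref{eq:kesten}, vertices within distance $\sqrt n$ of $0$ or $nx$ have frequency zero, and we disregard them. The endpoints of $\gamma$ then lie outside all the boxes used below. Put
\[
Q_*=Q(z,M^{50}),\qquad w=\lceil M^{1/(100d)}\rceil,\qquad\rho=\lfloor t^{0.9}\rfloor\ .
\]

A vertex $y$ is \emph{slow} if, for some lattice vector $v$ with $|v|\le w$, no path from $y$ to $y+v$ with at most $w^2$ edges has base time at most $g(v)+w^{0.8}$. We call $z$ \emph{tame} if the following hold.
\begin{enumerate}
\item[(T1)] For all integers $r\ge M^2$, every self-avoiding path with $r$ edges that starts in $Q(z,4r)$ has base time at least $c_0r$.
\item[(T2)] For all integers $r\ge M^{20}$ and $y,y'\in Q(z,r)$, we have $|\tau(y,y')-g_\nu(y-y')|\le2r^{0.8}$.
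\item[(T3)] There are at most $tw^{2d+1}$ slow vertices in $Q_*$.
\end{enumerate}

\begin{lemma}\label{lem:tame}
Failure to be tame is negligible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:animal} for each $r$ and sum. For (T1), \eqref{eq:kesten} gives frequency at most $e^{-cM^2}$. When (T1) holds, the passage times in (T2) are attained by paths with fewer than $r^2$ edges. Restricting to such paths makes the event local, and Lemma~\ref{lem:conc} gives frequency at most $e^{-cM^6}$.

By Lemma~\ref{lem:conc} and \eqref{eq:kesten}, a vertex is slow with probability at most $e^{-\sqrt w}$. If (T3) fails, then $Q_*$ contains at least $t$ slow vertices at mutual distances above $2w^2$. This has probability at most $(M^Ce^{-\sqrt w})^t$, and $\sqrt w/R\to\infty$.
\end{proof}

A \emph{chain} is a sequence of vertices $p_0,\dots,p_j$ with $|p_{i+1}-p_i|\le w$. By the definition of a slow vertex, some path visits these vertices in order, stays within distance $w^2$ of them, and has base time at most
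\begin{equation}\label{eq:shadow}
\sum_ig(p_{i+1}-p_i)+jw^{0.8}+Cw\,\#\{i:p_i\text{ is slow}\}\ .
\end{equation}
We call it the \emph{shadow} of the chain.

\begin{lemma}\label{lem:segment}
If $z$ is tame, any two vertices $y,y'\in Q(z,2t\log t)$ are joined by a path that stays within distance $C\rho$ of the segment $[y,y']$ and has base time at most $g(y'-y)+t^{1-c}$.
\end{lemma}

\begin{proof}
Round equally spaced points of the segment to get a chain from $y$ to $y'$ with $j\le1+C|y'-y|/w$ steps. The first two terms of \eqref{eq:shadow} add up to at most $g(y'-y)+Cjw^{0.8}$. Translate the chain by a uniform random $X\in\{1,\dots,\rho\}^d$. Each fixed vertex $p$ satisfies
\begin{equation}\label{eq:translate}
\E\,\#\{i:p_i+X=p\}\le C\rho^{1-d}\ ,
\end{equation}
where the expectation is over $X$. By (T3), for some $X$ the last term of \eqref{eq:shadow} is at most $t^{0.2}$. Join the ends of this shadow to $y$ and $y'$ by $O(\rho)$ edges.
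\end{proof}

\subsection{Straightness}

Say that $z\in\gamma$ is \emph{$(\alpha,L)$-straight} if every $y\in\gamma$ with $|y-z|\ge L$ satisfies $\angle(y-z,x)\le\alpha$ when $y$ follows $z$, and $\angle(z-y,x)\le\alpha$ when $y$ precedes $z$. The next proof is a version of Newman's dyadic argument \cite{Newman}.

\begin{lemma}\label{lem:straight}
For each $\alpha>0$ there is $c_\alpha>0$ such that the following holds if $K$, and then $M$, is large enough. There are events $\mathcal B_z$, determined by the base weights in $Q_*$, with $\P(\mathcal B_z)\le e^{-c_\alpha Kt}$, such that apart from vertices of frequency zero:
\begin{enumerate}
\item every tame $z\in\gamma$ is $(\alpha,M^{20})$-straight;
\item it is $(\alpha,Kt)$-straight if in addition $\mathcal B_z$ fails and $Q_*$ has at most $2dt$ heavy edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\e>0$, depending on $\alpha$. Let $\mathcal B_z$ be the event that, for some $j\ge0$ with $r=2^jKt\le M^{20}$ and some $y,y'\in Q(z,4r)$,
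\[
|\omega(y,y')-g(y-y')|>\e2^{-j/10}r\ .
\]
Here we compute $\omega(y,y')$ using paths in $Q_*$, which makes no difference under (T1). Lemma~\ref{lem:conc} and \eqref{eq:kesten} give $\P(\mathcal B_z)\le e^{-c\e^2Kt}$.

Let $L$ be $M^{20}$ or $Kt$, according to the case. We claim that for all $j\ge0$, with $r=2^jL$,
\begin{equation}\label{eq:allscales}
|\tau(y,y')-g_\nu(y-y')|\le3\e2^{-j/10}r\quad\text{for }y,y'\in\gamma\cap Q(z,4r)\ .
\end{equation}
For $r\ge M^{20}$ this follows from (T2). For smaller $r$ it is enough to show $\tau(y,y')\le\omega(y,y')+Ct$ and to take $K\ge C/\e$. Extend the part of $\gamma$ between $y$ and $y'$ at each end until it reaches an axis-parallel line with no heavy edge of $Q_*$. This happens within distance $2dt+1$. The new endpoints are joined by a path avoiding these heavy edges, and by (T1) a base geodesic between them has fewer than $M^{45}$ edges. Applying Lemma~\ref{lem:detour} to it proves the claim.

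Let $z_j$ be the first vertex after $z$ with $|z_j-z|\ge r=2^jL$. Let $y$ follow $z$, with $r\le|y-z|\le2r+1$, and put $u=z_j-z$, $v=y-z_j$. The vertex $y$ does not precede $z_j$. So \eqref{eq:allscales} and the $m$-regularity of $g_\nu$ give
\[
9\e2^{-j/10}r\ge g_\nu(u)+g_\nu(v)-g_\nu(u+v)\ge c|v|\,\angle(u,v)^m\ge c\,r\,\angle(u,u+v)^m\ .
\]
We used $|v|\le4r$ and $\angle(u,u+v)\le C|v|\angle(u,v)/r$. Summing over $j$, we see that all the vectors $y-z$ with $y$ following $z$ and $|y-z|\ge L$ are within angle $C\e^{1/m}\le\alpha/2$ of $nx-z$. The same argument applies backwards.

It remains to discard those $z$ for which $z$ or $nx-z$ makes an angle above $\alpha/2$ with $x$. Fix $\beta>0$. By the shape theorem and strict convexity, with probability tending to one they all lie within distance $\beta n$ of an endpoint. By \eqref{eq:kesten} and \eqref{eq:length}, their frequency is at most $CM^2\beta$. Hence it is zero.
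\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Write $U(y)=\tau(0,y)$, $V(y)=\tau(y,nx)$ and $T=\tau(0,nx)$. Given a small $\e>0$ and $K_0\ge3$, call $z\in\gamma$ \emph{good} if, for all $y,y'\in Q(z,K_0t+1)$,
\begin{gather}
\tau(y,y')\ge g(y-y')-t^{0.8},\label{eq:good1}\\
|U(y)-U(z)-(y-z)\cdot\be_1|\le\e t,\qquad|V(y)-V(z)+(y-z)\cdot\be_1|\le\e t\ .\label{eq:good2}
\end{gather}

\begin{lemma}\label{lem:good}
For $x$ in a neighborhood of $\be_1$ that depends on $\e$ and $K_0$, and for large $M$, the expected number of good vertices is at least $n/4$ for all large $n$.
\end{lemma}

\begin{proof}
Take $\alpha$ small and $K$ large. Consider the $z\in\gamma$ that are tame and $(\alpha,Kt)$-straight, have no heavy edge in $Q_*$, and satisfy $|\omega(y,y')-g(y-y')|\le t^{0.8}$ for all $y,y'\in Q(z,2Kt)$. By Lemmas~\ref{lem:conc}, \ref{lem:animal}, \ref{lem:tame} and \ref{lem:straight}, the remaining vertices have frequency $o(1)$. Since $|\gamma|\ge n/2-1$, it suffices to show that such a $z$ is good.

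We have $\tau(y,y')=\omega(y,y')$ in $Q(z,2Kt)$, which gives \eqref{eq:good1}. Let $p$ and $q$ be the first vertices at distance at least $Kt$ from $z$ along $\gamma$, backwards and forwards. Then
\[
\tau(z,q)-\tau(y,q)\le U(y)-U(z)\le\tau(p,y)-\tau(p,z)\ .
\]
Replace $\tau$ by $g$ and apply the mean value theorem. The gradients that appear are taken in directions within $\angle(x,\be_1)+\alpha+CK_0/K$ of $\be_1$, so they are as close to $\be_1$ as we wish. The argument for $V$ is the same.
\end{proof}

We will describe a \emph{pattern}, that is, an event for the weights of a fixed finite set of edges near $z$. It will have the property that overwriting these weights near a good vertex by any configuration in the pattern makes $D_e>t$ for $e=\{z,z+\be_1\}$. Resampling these edges independently then shows that
\begin{equation}\label{eq:plant}
S_x^-(t)\ge\tfrac14\,\P(\text{pattern})\ .
\end{equation}
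We use coordinates centered at $z$. The quantities $U,V,T$ refer to the old weights, and $T_0$ is the new passage time with $\tau_e=0$. We must show that every self-avoiding path between the endpoints of $\gamma$ that avoids $e$ now takes more than $T_0+t$. In both patterns $T_0\le T$. By \eqref{eq:good2}, a path that uses a planted edge of weight $M^2$ takes at least $T+M^2-O(t)$, so we ignore such paths.

\subsection{The case $d\ge3$}

Take $K_0=3$, $q=\lceil t+t^{0.9}\rceil$ and $j=\lceil4\e t\rceil$. The pattern gives weight $0$ to the edges of the segment from $-j\be_1$ to $(q+j)\be_1$. It gives weight $M^2$ to the other $2d-2$ edges at each vertex $i\be_1$ with $0<i<q$. Its probability is at least $\exp(-(R+C\e)t)$.

By \eqref{eq:good2}, the old geodesics from the source to $-j\be_1$ and from $(q+j)\be_1$ to the target avoid the planted heavy edges. For instance, a vertex $y\in Q(0,3t)$ on the first has $U(y)\le U(-j\be_1)$, and so $y_1\le-j+2\e t<0$. Therefore $T_0\le T-q-2j+2\e t$.

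A path avoiding $e$ cannot use the inside of the pipe, which is a dead end. If it meets both of the segments $[-j\be_1,0]$ and $[q\be_1,(q+j)\be_1]$, then by \eqref{eq:good1} rerouting it through the pipe saves at least $q-t^{0.8}>t$. Otherwise \eqref{eq:good2}, applied at its first and last visits to these segments, shows that it takes at least $T-j-2\e t\ge T_0+q$. Thus $D_e>t$. Since $\e$ is arbitrary, \eqref{eq:plant} proves the proposition.

\subsection{The case $d=2$}

Fix a small $\beta>0$ and choose $S$ with $S-\phi(S)\ge1-\beta$. Choose a step function $0\le v\le\phi'$ on $[0,S]$ with $\int_0^SI(v)\le\Gamma+\beta$, and extend it by $0$ up to $S_1=S+2\beta$. Its integral $\Theta(s)=\int_0^sv$ satisfies
\[
\Theta\le\phi,\qquad S_1-\Theta(S_1)\ge1+\beta\ .
\]
Take $\e=\beta/10$, $K_0=2S_1+2$ and $\ell=\lceil(t+t^{0.9})/2\rceil$, and put $f(s)=\ell\phi(s/\ell)=g(s,\ell)-\ell$.

Let $\Sigma^-=[-S_1\ell,0]\times[-h,h]$. If the constants $h,h'$ are large enough, depending on $\beta$, then the following has probability at least $\exp(-(\Gamma+C\beta)\ell)$: the strip $\Sigma^-$ has no heavy edge, and each $y\in\Sigma^-$ is joined to $(0,0)$ inside it in time at most
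\begin{equation}\label{eq:strip}
\ell\,\Theta(|y_1|/\ell)+h'\le f(|y_1|)+h'\ .
\end{equation}
To see this, cut the axis into blocks of a large fixed length $j$. For each of the finitely many values of $v$, a block can be crossed in base time at most $jv$, staying within distance $h$, with probability at least $\exp(-j(I(v)+\beta/S_1))$. Apply Harris' inequality. The boundedly many blocks near the ends of the strip or the jumps of $v$ are absorbed in $h'$.

The pattern consists of this event, its mirror image in the line $y_1=1/2$ (with strip $\Sigma^+$), and weight $M^2$ on the edges $\{(0,i),(1,i)\}$ with $0<|i|\le\ell$. Its probability is at least $\exp(-(R+C\beta)t)$.

Follow an old geodesic from the source to the left end of $\Sigma^-$. By \eqref{eq:good2}, its first vertex in the modified region belongs to $\Sigma^-$. So \eqref{eq:good2} and \eqref{eq:strip} show that $(0,0)$ can now be reached in time at most $U(z)-\ell-\beta\ell/2$. Likewise the target can be reached from $(1,0)$ in time at most $V(z)-\ell-\beta\ell/2$.

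Consider a path that starts at $y\in\Sigma^-$, uses neither $e$ nor a modified edge, and leaves the left half of $Q(0,K_0t)$. Stop it at its first vertex $y'$ that has $|y'|\ge K_0t$, or has $y'_1=0$ and $|y'_2|>\ell$. Then $y_1'\le0$, and by \eqref{eq:good1} this piece takes at least
\begin{equation}\label{eq:escape}
f(|y_1|)+\ell-2t^{0.8}\ .
\end{equation}
The mirror statement holds for $\Sigma^+$. Now let $\pi$ join the endpoints of $\gamma$ and avoid $e$.
\begin{itemize}
\item If $\pi$ meets neither strip, it takes at least $T=U(z)+V(z)\ge T_0+2\ell$.
\item If $\pi$ meets both, a passage from one to the other contains two disjoint pieces as in \eqref{eq:escape}. By \eqref{eq:strip}, rerouting it through the strips and $e$ saves at least $2\ell-5t^{0.8}>t$.
\item If $\pi$ meets only $\Sigma^-$, let $y$ be its last vertex there. By \eqref{eq:escape} and \eqref{eq:good2}, the rest of $\pi$ takes at least $f(|y_1|)+\ell+V(z)-\e t-2t^{0.8}$. The route through $e$ takes at most $f(|y_1|)+h'+V(z)-\ell-\beta\ell/2$, which saves at least $2\ell$. The case of $\Sigma^+$ is symmetric.
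\end{itemize}
Thus $D_e>t$. Since $\beta$ is arbitrary, \eqref{eq:plant} completes the proof. \qed

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

\subsection{Reductions}

Let $E_z$ be the event that $z$ is an endpoint of an edge $e$ with $\tau_e=0$ and $D_e>t$. Such an edge lies on every geodesic. Since $D_e$ is independent of $\tau_e$, the quantity $S_x^+(t)$ is at most $C$ times the frequency of $E_z$. On $E_z$, if $y\in\gamma$ precedes $e$ and $y'\in\gamma$ follows $e$, then
\begin{equation}\label{eq:key}
\tau(\gamma[y,y'])+t\le\tau(\pi)\quad\text{for every path $\pi$ from $y$ to $y'$ that avoids $e$}\ .
\end{equation}
Let $O$ consist of $e$ and the heavy edges in $Q_*$. Put $N=|O|$ and
\[
\sigma=t/(\log t)^{3/2},\qquad\text{so that}\quad M^{O(\sigma)}=e^{o(t)}\ .
\]

Erasing the heavy marks in $Q_*$ preserves $H_z(M^{50})$. Let $\mathcal O$ be a deterministic family of edge sets, positioned relative to $z$, and let $F_z$ be events for the base weights in $Q_*$ with $\P(F_z)\le q$. By Lemma~\ref{lem:animal},
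\begin{equation}\label{eq:erase}
\text{the frequency of }E_z\cap F_z\cap\{O\in\mathcal O\}\text{ is at most }\ M^Cq^{1/(2d)}\sum_{O'\in\mathcal O}\eta^{|O'|-1}\ .
\end{equation}
In particular, $E_z\cap\{N>\kappa t+\sigma\}$ has frequency at most $M^C(M^C\eta)^{\kappa t+\sigma-1}$. This is negligible, because $\sigma\Lambda/(t\log M)\to\infty$. From now on we assume that
\begin{equation}\label{eq:standing}
E_z\text{ occurs},\qquad z\text{ is tame},\qquad N\le\kappa t+\sigma\ .
\end{equation}
Lemmas~\ref{lem:pipe} and~\ref{lem:wall} below deduce from \eqref{eq:standing} alone that
\begin{equation}\label{eq:family}
N\ge\kappa t-o(t/\Lambda),\quad\text{and $O$ belongs to a deterministic family of size }e^{o(t)}\ .
\end{equation}

By \eqref{eq:norm} we can fix $\alpha,c_x>0$ such that every non-zero $v$ within angle $2\alpha$ of $\pm x$ has $|\nabla g(v)|\le1-2c_x$ and has all coordinates at least $c_x|v|$ in absolute value. The difference $R-\kappa\Lambda$ is a constant. So \eqref{eq:erase} and \eqref{eq:family} show that the occurrence of $\mathcal B_z$ together with \eqref{eq:standing} is negligible when $K$ is a large constant, depending on $x$. By Lemma~\ref{lem:straight}, once \eqref{eq:family} is proved we may also assume that $z$ is $(\alpha,Kt)$-straight.

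Let $\mathcal L_z$ be the event that some path in $Q(z,2Kt)$, with endpoints $y$ and $y'$, has base time at most $g(y-y')-c_xt/2$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:low}
\P(\mathcal L_z)\le\exp(-c\,c_x^2t/K)\ .
\end{equation}
This event is the additional cost of traveling off the axes.

\subsection{The case $d\ge3$}

In each group of $\rho$ consecutive parallel coordinate hyperplanes meeting $Q(z,2t\log t)$, select one that contains at most $N/\rho\le Ct^{0.1}$ edges of $O$. A vertex of a selected hyperplane is \emph{exposed} if it lies on an axis-parallel line of that hyperplane with no edge of $O$. A vertex is determined by two such lines, and $d-1\ge2$. So each selected hyperplane has at most $Ct^{0.2}$ unexposed vertices, and there are at most $Ct^{0.3}\log t$ in all. Call a vertex \emph{free} if a path of at most $3\rho$ edges, avoiding $O$, joins it to an exposed vertex.

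\begin{lemma}\label{lem:free}
Any two free vertices $y,y'\in Q(z,t\log t)$ are joined by a path in $Q_*$ that avoids $O$ and consists of $O(\rho)$ edges together with a main part. The main part shares no vertex with $O$ and has base time at most $g(y'-y)+t^{1-c}$.
\end{lemma}

\begin{proof}
At the price of $O(\rho)$ edges we may assume that $y$ and $y'$ are exposed. Use the chain and the random vector $X$ from the proof of Lemma~\ref{lem:segment}. At most $Ctw^{2d+1}$ vertices of $Q_*$ are slow or within distance $w^2+1$ of $O$. By \eqref{eq:translate}, the translated chain misses all of them with probability $1-o(1)$. Its shadow is the main part.

Go from $y$ to $y+X$ one coordinate at a time. Start along the line that exposes $y$, continue in the other directions of its hyperplane, and end in the normal direction. Each intermediate line contains an edge of $O$ with probability at most $N/\rho^2$, and the last with probability at most $N/\rho^{d-1}$. Both are $o(1)$. The same applies at $y'$, so some $X$ works.
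\end{proof}

Let $A_0\subset Q(z,t\log t)$ be a connected set of non-free vertices. Let $A$ consist of $A_0$ and its neighbors across edges outside $O$. Let $n_i(A)$ be the number of lines in direction $\be_i$ that meet $A$. On such a line, move outwards from each of the two extreme vertices of $A$ to the next selected hyperplane, in at most $2\rho$ steps. We must meet an edge of $O$ or arrive at an unexposed vertex. Consequently
\begin{equation}\label{eq:lines}
N\ge2\sum_{i=1}^dn_i(A)-t^{0.4}\ge(2d-2)\operatorname{diam}_1(A_0)-t^{0.4}\ .
\end{equation}
Here $\operatorname{diam}_1$ is the $\ell^1$ diameter, and the second inequality holds because each coordinate projection of $A_0$ is connected. In particular $\operatorname{diam}_1(A_0)\le t+\sigma$.

Let $u$ be the last free vertex of $\gamma$ before $e$, let $v$ be the first one after $e$, and put $\Delta=v-u$.

\begin{lemma}\label{lem:pipe}
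Under \eqref{eq:standing}, $|\Delta|_1\le t+\sigma$ and $N\ge\kappa t-Ct^{1-c}$. There is a set $P$ of $t-O(\sigma)$ edges of $\gamma[u,v]$, each with base weight zero and sharing a vertex with $O$, such that $(O,P)$ belongs to a deterministic family of size $e^{o(t)}$.
\end{lemma}

\begin{proof}
Let $A_0$ be the set of interior vertices of $\gamma[u,v]$. By \eqref{eq:key}, Lemma~\ref{lem:free} and \eqref{eq:lines},
\[
t+\omega(\gamma[u,v])\le g(\Delta)+Ct^{1-c},\qquad\kappa|\Delta|_1\le N+2t^{0.4}\ .
\]
With \eqref{eq:norm} this proves the first assertions. It also shows that $\omega(\gamma[u,v])=O(\sigma)$ and that one coordinate of $\Delta$, say the first, has absolute value $t+O(\sigma)$.

Slice $A$ by the hyperplanes perpendicular to $\be_1$ that lie strictly between $u$ and $v$. Each slice contributes at least $d-1$ to $\sum_{i\ge2}n_i(A)$, and at least $d$ if it has two or more vertices. By the first inequality in \eqref{eq:lines}, all but $O(\sigma)$ slices are single vertices. At such a vertex all $2d-2$ transverse edges are in $O$, and $\gamma[u,v]$ uses both edges parallel to $\be_1$.

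These vertices therefore form $O(\sigma)$ straight runs, and their transverse edges account for all but $O(\sigma)$ edges of $O$. Let $P$ consist of the edges $\{y,y+\be_1\}$ with $y$ in a run and with base weight zero. Positive base weights are at least $a$, so the last condition removes only $O(\sigma)$ edges. The runs and the exceptional edges can be specified in $M^{O(\sigma)}$ ways.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for $d\ge3$]
Going backwards from $u$, let $p$ be the first free vertex of $\gamma$ with $|p-z|\ge Kt$. By \eqref{eq:lines}, $\gamma[p,u]\subset Q(z,2Kt)$. By straightness, and since $K$ is large, $v-p$ is within angle $2\alpha$ of $x$. Now \eqref{eq:key}, Lemma~\ref{lem:free} and convexity give
\begin{align*}
\omega(\gamma[p,u])+t&\le g(v-p)+o(t)\le g(u-p)+\nabla g(v-p)\cdot\Delta+o(t)\\
&\le g(u-p)+(1-2c_x)t+o(t)\ .
\end{align*}
So $\mathcal L_z$ occurs on a path that has no edge in $P$.

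Fix the values of $e$, $O$ and $P$. The probability that $O\setminus\{e\}$ is heavy and that $\omega$ vanishes on $P$ is at most $\eta^{N-1}\delta^{|P|}\le e^{-Rt+o(t)}$. Resample the marks in $Q_*$ and the base weights on $P$. The new configuration is independent of that event, and with probability at least $1/2$ it has no heavy edge in $Q_*$.

In that case $\mathcal L_z$ still occurs, and no weight on $\gamma[0,u]$ or $\gamma[v,nx]$ has increased. The path from $u$ to $v$ given by Lemma~\ref{lem:free} still takes at most $t+C\sigma$, because its main part avoids $P$. By setting at most $C\sigma$ of its base weights to zero, we bring its time below $t$. The resulting route from $0$ to $nx$ takes less than $T+t$, where $T$ is the original passage time. Every path avoiding $Q_*$ takes more than $T+t$, since originally $D_e>t$. Thus $\mathcal L_z\cap H_z(M^{50})$ now occurs.

There are $e^{o(t)}$ choices for the edges set to zero, and fixing their base weights costs a factor of at most $\delta^{-C\sigma}=e^{o(t)}$ in probability. Summing over these choices and over $(e,O,P)$, we bound the remaining frequency by
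\[
e^{-Rt+o(t)}\limsup_n\frac1n\sum_z\P\big(\mathcal L_z\cap H_z(M^{50})\big)\ .
\]
Lemma~\ref{lem:animal} and \eqref{eq:low} finish the proof.
\end{proof}

\subsection{The case $d=2$}

In this subsection we use coordinates centered at $z$, identify edges with their duals, and put $\ell=t/2$ and $f(s)=g(s,\ell)-\ell$.

\begin{lemma}\label{lem:wall}
Under \eqref{eq:standing}, the assertion \eqref{eq:family} holds. Moreover, after exchanging the coordinates if necessary, every $y\in\gamma\cap Q(0,t\log t)$ satisfies
\begin{equation}\label{eq:constraint}
\omega(\gamma[z,y])\le g(y_1,|y_2|-\ell)-\ell+C\sigma\ .
\end{equation}
\end{lemma}

\begin{proof}
A circuit in $Q_*$ that avoids $O$ and surrounds $e$ meets $\gamma$ both before and after $e$. Applying \eqref{eq:key} to its two arcs shows that its base time is at least $2t$. More generally, let $\pi$ be a closed path in $Q(0,10t)$ that avoids the cluster of $e$ and winds once around it. Then
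\begin{equation}\label{eq:circuit}
2t\le\omega(\pi)+C\cdot(\text{total size of the clusters of $O$ met by }\pi)\ .
\end{equation}
Indeed, take the faces around which $\pi$ winds an odd number of times, and delete the faces of the clusters that $\pi$ meets. The boundary of what remains avoids $O$ and contains a circuit surrounding $e$.

\medskip\noindent\emph{Step 1: the obstruction is essentially connected.}
Let $r_j=t^{0.9}(\log t)^{12j}$ for $0\le j\le J=\lfloor\sqrt{\log t}\rfloor$. Let $n_j$ be $t/\log^5t$ plus the number of edges of $O$ in clusters of size at most $r_j$. Since $n_J/n_0\le3\log^5t$, some $j<J$ has $n_{j+1}-n_j=o(n_j)$. Put $\varrho=r_j\log^6t\le t^{0.95}$.

Build a connected dual graph $Z$, starting from the cluster of $e$. As long as another cluster of size above $r_{j+1}$ lies within distance $3\varrho$ of $Z$, absorb it, together with a connecting dual path of length at most $6\varrho$. Let $N'$ be the number of edges of $O$ in unabsorbed clusters. There are at most $N/r_{j+1}$ absorptions, so
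\[
|Z|\le N-N'+Ct/\log^6t,\qquad n_j\le N'+2t/\log^5t\ .
\]

For an integer $r\in[\varrho,2\varrho]$, take the union of the squares of side $2r+1$ centered at the vertices of $Z$. Its perimeter is at most $2|Z|+8r+4$, because each edge of a spanning tree adds at most $2$. Its boundary contains a circuit surrounding $Z$. Take every $w$-th vertex of that circuit, and let $\pi$ be the shadow of this closed chain. It meets neither $Z$ nor any cluster of size above $r_{j+1}$.

Now choose $r$ uniformly. A slow vertex lies on at most one of the circuits. A cluster of size at most $r_j$ is met for at most $r_j+Cw^2$ values of $r$. By (T3), \eqref{eq:shadow} and \eqref{eq:circuit}, averaging over $r$ gives
\[
2t\le2|Z|+C(n_{j+1}-n_j)+Ct/\log^6t\ .
\]
Hence $t\le N-N'/2+t/\log^4t$. This gives the bound on $N$ in \eqref{eq:family}, and also $N'\le3\sigma$. Note that $|Z|\le t+2\sigma$.

\medskip\noindent\emph{Step 2: it is essentially a segment.}
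Let $L_1$ and $L_2$ be the sides of the bounding rectangle of $Z$. This rectangle has $g$-perimeter at least $2t-C\sigma$, and so does any polygon containing $Z$ that is obtained from it by cutting off a corner. To see this, enlarge the polygon by $\sigma$, follow its sides using Lemma~\ref{lem:segment}, and apply \eqref{eq:circuit} with $N'\le3\sigma$. Thus $L_1+L_2\ge t-C\sigma$. Since $g(1,1)<2$, each corner is also within distance $C\sigma$ of $Z$.

Consider the vertical lattice lines that cross the rectangle at distance more than $C\sigma$ from its vertical sides, and the analogous horizontal lines. If one of these vertical lines crosses $Z$ only once, then the parts of $Z$ on its two sides are both connected. In that case each of the horizontal lines crosses $Z$ at least twice. Either way,
\[
|Z|\ge L_1+L_2+\min(L_1,L_2)-C\sigma\ .
\]
So, after exchanging coordinates, $L_1=O(\sigma)$ and $L_2=t+O(\sigma)$. The graph $Z$ has $O(\sigma)$ horizontal edges, and is therefore a union of $O(\sigma)$ straight segments. It differs from $O$ in $O(\sigma)$ edges, which proves \eqref{eq:family}. Since $|O\cup Z|\le L_2+O(\sigma)$, only $O(\sigma)$ horizontal lattice lines contain two or more edges of $O$, and only $O(\sigma)$ vertical lattice lines contain any.

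\medskip\noindent\emph{Step 3: going around the ends.}
Choose a vertical segment $[A^-,A^+]$ of length $t$ whose $C\sigma$-neighborhood, a rectangle $\Pi$, contains the $\sigma$-neighborhood of $Z$. Let $y,y'\in\gamma\cap Q(0,t\log t)$ precede and follow $e$, respectively.

Follow $\gamma$ backwards from $y$. Within distance $O(\sigma)$ it reaches a horizontal line with at most one edge of $O$, or a vertical line with none. In the second case, $O(\sigma)$ vertical steps lead to such a horizontal line. One half of that horizontal line avoids $O$. Following it for $O(\sigma)$ steps, we reach a vertex outside $\Pi$ that lies in the infinite component of the complement of $O$. Do the same forwards from $y'$.

The two vertices so obtained are joined outside the interior of $\Pi$ by a polygonal line through the top side of $\Pi$. It can be chosen with at most five sides and with $g$-length at most $g(y-A^+)+g(A^+-y')+O(\sigma)$. Lemma~\ref{lem:segment} turns it into a path avoiding $Z$, and Lemma~\ref{lem:detour} makes it avoid $O$ at a cost $O(N')$. The same works at the bottom side. So \eqref{eq:key} gives
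\[
\omega(\gamma[y,y'])+t\le g(y-A^\pm)+g(A^\pm-y')+O(\sigma)\ .
\]
Taking $y$ and $y'$ to be the endpoints of $e$ shows that $A^\pm=\pm\ell\be_2+O(\sigma)$. Taking only one of them to be an endpoint of $e$ then gives \eqref{eq:constraint}.
\end{proof}

The constraint \eqref{eq:constraint} forces $\gamma$ to be unusually fast on both sides of the wall. We next find the cost of this. For a path starting at $z$ and a vertex $y$ on it, let $\theta(y)$ be the base time up to $y$, and let $s(y)$ be the largest absolute value of the first coordinate up to $y$. Let $\Delta=C\sigma$ be the error term in \eqref{eq:constraint}. Let $\mathcal T$ be the event that some self-avoiding path from $z$ in $Q(0,2Kt)$ satisfies
\[
\theta(y)\le f(s(y))+\Delta\ \text{ at every vertex},\qquad\theta(y)\le s(y)-\ell+\Delta+1\ \text{ at its last vertex}\ .
\]
We use the BK inequality for several events and general product measures \cite{AGH}: the probability of disjoint occurrence is at most the product of the probabilities.

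\begin{lemma}\label{lem:tube}
$\P(\mathcal T)\le\exp(-\Gamma\ell+o(t))$.
\end{lemma}

\begin{proof}
Let $q=\lceil\sqrt t\rceil$. Reflection and Harris' inequality give $\P(\omega(0,v)\le u)^2\le\P(\omega(0,2|v_1|\be_1)\le2u)$. Therefore
\[
\P(\omega(0,v)\le u)\le e^{-qI(u/q)}\quad\text{whenever }|v_1|\ge q\ .
\]
Cut the path at the first vertices where $s$ equals $q,2q,\dots,jq$, with $j$ maximal. Round the base times of these $j\le2K\sqrt t$ pieces up to integers $u_1,\dots,u_j$. There are $e^{o(t)}$ choices for the cut points and the $u_i$. By the BK inequality, each choice has probability at most $\exp(-\int_0^\infty I(\Theta'))$. Here $\Theta(0)=0$, and $\Theta$ has slope $u_i/q$ on $[(i-1)q,iq]$ and slope $1$ beyond $jq$. The two conditions defining $\mathcal T$ and the bound $f(s)\ge s-\ell$ imply that $\Theta\le f+o(t)$ on $[0,\infty)$.

By convexity, $I(v)\ge\int(u-v)_+\,\zeta(du)$ for a measure $\zeta$ on $(0,1]$, with equality for $v>0$. For each $u$,
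\[
\int_0^\infty(u-\Theta')_+\ge\sup_{s\ge0}\big(us-\Theta(s)\big)\ge\ell\Big(\sup_{s\ge0}\big(us-\phi(s)\big)-o(1)\Big)_+\ .
\]
Since $\phi$ is convex, the last supremum is $\int_0^\infty(u-\phi')_+$, whose $\zeta$-integral is $\Gamma$. Monotone convergence gives $\int_0^\infty I(\Theta')\ge\ell(\Gamma-o(1))$.
\end{proof}

Lemma~\ref{lem:animal} would lose a constant factor in this exponent. In the plane the loss can be avoided by a perturbation spread over many scales, as in the logarithmic fluctuation bound of Newman and Piza \cite{NP}.

\begin{lemma}\label{lem:sharp}
Fix $\e>0$. Let $F_z$ be the translates of an event $F$ that depends only on the marks in $Q_*$ and the base weights in $Q(z,2Kt)$. For large $M$, the frequency of $F_z\cap\{z\text{ is tame}\}$ is at most $e^{C\e t}\P(F)$.
\end{lemma}

\begin{proof}
We will choose a large constant $h$ and then a small $\alpha'>0$. By Lemma~\ref{lem:straight} we may assume that $z\in\gamma$ is $(\alpha',M^{20})$-straight.

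First resample the variables on which $F_z$ depends. Next, for each $j$ with $M^{60}\le2^j\le e^{\e t}$, consider the edges whose midpoint $y$ satisfies $2^j<|y-z|<2^{j+1}$ and $\angle(y-z,x)\le\alpha'$. Independently with probability $h2^{-j}$, make each of them non-heavy with base weight zero. The resulting configuration is independent of $F_z$. Its law has a density $Y_z$ with respect to $\P$, and $Y_z$ depends only on $Q(z,L)$, where $L=\lceil4e^{\e t}\rceil$.

With probability at least $1/2$, the resampling leaves no heavy edge in $Q_*$. Then $\gamma$ can be repaired inside $Q(z,2Kt)$ at a cost of at most $CKt$. By (T1) and straightness, the part of $\gamma$ after its last visit to this box contains at least $c2^j$ eligible edges of weight at least $a$ at each scale $j$. There are at least $\e t$ scales. If $h$ is large, depending on $K$ and $\e$, Chebyshev's inequality shows that the second operation saves more than the repair cost with probability at least $1/2$. The passage time from $0$ to $nx$ has then strictly decreased, so $H_z(L)$ occurs. The frequency in question is therefore at most
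\[
4\,\P(F)\,\limsup_n\frac1n\sum_z\E[Y_z;H_z(L)]\ .
\]

An edge altered with probability $p$ contributes to $Y_z$ an independent factor with mean $1$ that differs from $1$ by at most $Cp$. There are at most $C\alpha'4^j$ eligible edges at scale $j$. Hence $\E Y_z^8\le\exp(C\alpha'h^2\e t)\le e^{\e t}$ if $\alpha'$ is small. Apply Lemma~\ref{lem:animal} to the sure event and to the events $\{Y_z\ge e^i\}$, $i\ge0$. This gives
\[
\sum_z\E[Y_z;H_z(L)]\le nL^C\Big(1+\sum_{i\ge0}e^{i+1}\big(e^{\e t-8i}\big)^{1/4}\Big)\le ne^{C\e t}\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for $d=2$]
Follow $\gamma$ from $z$, in either direction, up to its first vertex $p$ with $|p|\ge Kt$. By straightness, and since $K$ is large, $|p_2|>\ell+1$. Let $y^*$ be the first vertex with $\theta(y^*)\le s(y^*)-\ell+\Delta+1$. By \eqref{eq:constraint}, it comes no later than the first vertex with $|y_2|\ge\ell$. Up to $y^*$ we thus have $|y_2|\le\ell+1$, and \eqref{eq:constraint} gives $\theta(y)\le f(s(y))+\Delta$. So $\gamma[z,y^*]$ realizes $\mathcal T$.

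Put $s^*=s(y^*)$, and note that $s^*\ge\ell-o(t)$. The function $s$ grows by at most one per step, so the minimality of $y^*$ gives $\theta(y^*)\ge s^*-\ell+\Delta$. Let $A=\pm\ell\be_2$, with the sign of $p_2$. Then \eqref{eq:constraint} at $p$ yields
\[
\omega(\gamma[y^*,p])\le g(p-A)-s^*\ .
\]
The vector $p-A$ is within angle $2\alpha$ of $\pm x$. So $\xi=\nabla g(p-A)$ has $|\xi_1|\le1-2c_x$, and $\xi_2$ has the sign of $p_2$. By convexity,
\[
g(p-y^*)\ge g(p-A)+\xi\cdot(A-y^*)\ge g(p-A)-(1-2c_x)s^*-1\ .
\]
Hence $\omega(\gamma[y^*,p])\le g(p-y^*)-2c_xs^*+1$, and $\gamma[y^*,p]$ realizes $\mathcal L_z$.

Using both directions along $\gamma$, we see that $\mathcal T$, $\mathcal T$ and $\mathcal L_z$ occur disjointly. The marks are independent of the base weights. By \eqref{eq:family}, the BK inequality, Lemma~\ref{lem:tube} and \eqref{eq:low}, we have found an event of the type allowed in Lemma~\ref{lem:sharp} whose probability is at most
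\[
\exp\big(-\Lambda t-2\Gamma\ell-c\,c_x^2t/K+o(t)\big)=\exp\big(-(R+c\,c_x^2/K)t+o(t)\big)\ .
\]
That lemma, with $\e$ small enough, completes the proof.
\end{proof}

\appendix
\section{Appendix: proofs of Lemmas~\ref{lem:conc}, \ref{lem:animal} and \ref{lem:detour}}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
For the first assertion, evaluate $\tau$ along a base geodesic, whose expected length is linear by \eqref{eq:kesten}.

Let $X$ denote $\omega$, with $W=b$, or $\tau$, with $W=M^2$. By \eqref{eq:kesten}, outside an event of probability $Ce^{-cWr}$, the time $X(0,v)$ equals the minimum over paths with at most $CWr$ edges. This minimum is a concave function of weights in $[0,W]$, with Euclidean Lipschitz constant $\sqrt{CWr}$. Talagrand's inequality for convex Lipschitz functions \cite{Talagrand}, together with $X(0,v)\le dWr$, gives
\begin{equation}\label{eq:tal}
\P(|X(0,v)-\E X(0,v)|\ge u)\le C\exp\big(-cu^2/(W^3r)\big)\ .
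\end{equation}

To compare $F(v)=\E X(0,v)$ with the time constant we use Burago's halving argument \cite{Burago}. Put $\epsilon(r)=W^2\sqrt r\log(Wr)$. With positive probability, a geodesic from $0$ to $2v$ stays in $Q(0,CWr)$, and all passage times between vertices of that box are within $C\epsilon(r)$ of their means. By the Hobby--Rice theorem \cite{HR}, a polygonal curve in $\R^d$ can be cut into at most $d+1$ arcs that fall into two groups with equal total displacement. Apply this to the geodesic and round the cut points to vertices. Subadditivity of $F$ gives $F(2v)\ge2F(v)-C\epsilon(r)$. Iterating,
\[
0\le F(v)-\lim_j2^{-j}F(2^jv)\le C\sum_{j\ge0}2^{-j}\epsilon(2^jr)\le C\epsilon(r)\ .
\]
Both tail bounds now follow from \eqref{eq:tal}. For the second, note that $W\le r^{0.1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:animal}]
We may take $L$ to be an integer. Split $\Z^d$ into residue classes modulo $3L$. Within one class the events $F_z$ are independent. Tile space by cubes of side $3L$ centered at the points of the class. The cubes that $\gamma$ meets form a connected set of at most $|\gamma|+1$ cubes, containing the cube of the origin.

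Let $N_j$ be the largest number of occurring events in a connected set of $j$ cubes containing that cube. Martin's bound for greedy lattice animals \cite{Martin} gives $\E N_j\le Cjq^{1/d}$ for all $j$. So $\E N_j^2\le Cj^2q^{1/d}$. By the Cauchy--Schwarz inequality and \eqref{eq:length},
\[
\E N_{|\gamma|+1}\le CM^2nq^{1/d}+\sum_{j\ge CM^2n}Cjq^{1/(2d)}e^{-cj}\le CM^2nq^{1/(2d)}\ .
\]
Now sum over the $(3L)^d$ classes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
We add edge sets modulo $2$, following Tim\'ar \cite{Timar}. Let $\pi'$ be a path from $y$ to $y'$ that avoids $O$, and write $\pi+\pi'$ as a sum of boundaries of unit squares. Let $O'$ be the union of the clusters met by $\pi$. Add to $\pi$ those squares in the sum that have a side in $O'$.

The resulting edge set has odd degree exactly where $\pi$ does, so it contains a path from $y$ to $y'$. It agrees with $\pi'$ on $O'$ and with $\pi$ on $O\setminus O'$, so it avoids $O$. Each edge of $O'$ is a side of $2d-2$ squares, which bounds the number of added edges.
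\end{proof}

\end{document}
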